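\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\let\le\leqslant
\let\ge\geqslant
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\as}{\alpha_\star}
\newcommand{\hmu}{\widehat\mu_n}
\newcommand{\hphi}{\widehat\phi_n}
\newcommand{\ha}{\widehat\alpha_n}
\newcommand{\hm}{\widehat m_n}
\newcommand{\hM}{\widehat M}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\inte}{int}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]

\title{A short proof of the sticky limit theorems\\ for convex Fr\'echet means in a metric tree}
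\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider generalized Fr\'echet means on a metric tree, for a convex and strictly increasing loss.
Romon and Brunel showed that such a mean falls into one of three regimes when the distribution is nondegenerate.
Depending on the regime, its sample version collapses onto it, collapses with limiting probability one half, or fluctuates on both sides of it.

We give a short, self-contained proof of this classification and of the associated laws of large numbers and central limit theorems, under the same or weaker assumptions.
The classification comes from a parity argument.
The central limit theorems come from the sign of one sample average, evaluated at a point that slides along an edge.
This requires neither prior consistency nor a reduction to the real line.
It yields a single uniform normal approximation, valid without uniqueness of the mean or any assumption on the local shape of the objective.
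\end{abstract}

\section{Introduction}

\subsection{Context}

Sites along a river system, spines on a dendrite and DNA reads placed on a reference phylogeny \cite{EM} are all data on a network without cycles.
Such a network is modeled by a metric tree $(T,d)$.
The center of a distribution $\mu$ on $T$ can then be described by a Fr\'echet $\ell$-mean, which minimizes the average of $\ell(d(\cdot,x))$ under $\mu$, suitably centered, for a convex and strictly increasing loss $\ell$.
Medians, barycenters and Huber means are of this form.

Branching changes the asymptotics of the corresponding estimator.
For the squared loss, Hotz et al.\ \cite{Hotz} proved that the sample mean on an open book can stick to the singular set; see also Basrak \cite{Basrak} for the inductive mean on binary trees.
An elementary account for spiders, based on the quadratic form of the objective, is given in \cite{SPM}.
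Romon and Brunel \cite{RB} treated a general loss on a general tree.
They showed that at most two directional derivatives of the objective vanish at a Fr\'echet $\ell$-mean of a nondegenerate $\mu$, and that the number of those that vanish determines the behavior of the estimator.
We call this main result the \emph{three-regime theorem}.
It consists of Theorems 3.2, 4.3, 4.4, 4.12, 4.16 and Propositions 4.11, 4.15 of \cite{RB}.

The proof in \cite{RB}, which is the only one we know in this generality, proceeds in stages.
Consistency is derived from epi-convergence \cite{AW} and from the general theory of Fr\'echet mean sets \cite{Schotz}.
Together with a sticky law of large numbers, it confines the estimator to a short segment.
The tree is then flattened onto $\R$, auxiliary objectives are built there, and the image of the estimator is shown to minimize one of them for large $n$.
A one-dimensional argument concludes.

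That last argument is classical: the sign of the derivative of a convex function at $t$ tells on which side of $t$ its minimizers lie.
Smirnov \cite{Smirnov} used it for quantiles and Huber \cite{Huber} for $M$-estimators, and Ferger \cite{Ferger} classified the limit laws to which it leads on $\R$.
The point of this paper is that the argument can be run in the tree itself, where it is valid for every sample.
The central limit theorems then need no localization and no flattening.

\subsection{Contributions and outline}

We prove the whole three-regime theorem from the convergence theorems of integration, convexity in one variable, and the classical strong law and central limit theorem.
No result of \cite{RB} is assumed.

\begin{itemize}
\item In Section~\ref{sec:means}, we recall the setting and three basic facts: means exist (Proposition~\ref{prop:exist}), signs of directional derivatives locate them (Lemma~\ref{lem:sign}), and these derivatives are expectations of explicit scores (Lemma~\ref{lem:score}).
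These facts are due to \cite[Propositions 2.6, 2.13, 2.16, 2.17]{RB}, and each is reproved in a few lines.

\item In Section~\ref{sec:regimes}, we classify the means by a parity argument (Theorem~\ref{thm:regimes}).
Two directions with zero derivative have almost surely opposite scores, and three pairwise opposite numbers must vanish.

\item In Section~\ref{sec:limits}, we obtain both laws of large numbers from finitely many scalar strong laws (Theorems~\ref{thm:lln} and~\ref{thm:sticky}).
We then prove one uniform normal approximation (Theorem~\ref{thm:uniform}).
The collapse probabilities and the one-sided and two-sided central limit theorems are read off from it (Theorem~\ref{thm:clt}).
\end{itemize}

All proofs are in Appendix~\ref{app}.
We do not revisit the complementary results of \cite{RB}, such as those on robustness, finite-sample bounds, estimation of the regime and confidence regions for medians.

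\subsection{Notation and terminology}

We write $\nu h=\int h\,\mathrm d\nu$ and $z_+=\max(z,0)$, and $Z$ is a standard normal variable.
One-sided derivatives are denoted by $f'_+$ and $f'_-$, and monotonicity is meant in the wide sense unless we say otherwise.
For a function $f$ with values in $(-\infty,+\infty]$, we set $\dom f=\{f<+\infty\}$.

\section{Fr\'echet $\ell$-means and directional derivatives}
\label{sec:means}

\subsection{Setting}

\begin{definition}
A \emph{metric tree} $(T,d)$ is a connected acyclic graph with at least one edge and with finite degrees, endowed with its path metric.
Its edges are compact intervals whose lengths have a positive lower bound.
The segment joining $\alpha$ to $\beta$ is written $[\alpha,\beta]$.
A \emph{direction at $\alpha$} is a connected component of $T\setminus\{\alpha\}$.
A set or a function is \emph{convex} if it is so along every segment.
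\end{definition}

We use three elementary features of such a tree.
\begin{itemize}
\item A bounded set meets finitely many edges, so closed bounded sets are compact.
\item There are finitely many directions at $\alpha$. All segments from $\alpha$ into a direction $\Delta$ start along the same edge, and every segment from $\Delta$ to its complement contains $\alpha$.
\item Along a unit-speed geodesic $\gamma$, the distance to a point $x$ has the form $d(\gamma(t),x)=|t-s|+b$ for some constants $s$ and $b$. Hence $d(\cdot,x)$ is convex.
\end{itemize}

\begin{definition}
Let $\ell:[0,+\infty)\to\R$ be convex and strictly increasing, and put $f_x=\ell(d(\cdot,x))$.
Let $X$ have distribution $\mu$ on $T$, and let $F=\{\alpha\in T:\E[\ell'_+(d(\alpha,X))]<\infty\}$.
Our only standing assumption is that $F$ contains a point $o$.
The \emph{objective} is
\[
\phi(\alpha)=\E[f_X(\alpha)-f_X(o)],
\]
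and its minimizers, the \emph{Fr\'echet $\ell$-means}, form the set $M(\mu)$.
\end{definition}

The loss is continuous and satisfies $\ell'_+(0)\ge0$ and $0<\ell'_-(r)\le\ell'_+(r)$ for $r>0$.
Each $f_x$ is continuous and convex.
The tangent line inequality for $\ell$ and the triangle inequality give
\begin{equation}\label{eq:tangent}
f_x(\beta)-f_x(\alpha)\ge-\ell'_+(d(\alpha,x))\,d(\alpha,\beta).
\end{equation}
Taking $\alpha=o$ shows that $\phi$ is a well-defined convex function with values in $(-\infty,+\infty]$.
Taking $\beta=o$ shows that $F\subset\dom\phi$.

\begin{proposition}\label{prop:exist}
The set $M(\mu)$ is nonempty, compact and convex.
\end{proposition}

\subsection{Signs and scores}

Let $f:T\to(-\infty,+\infty]$ be convex, let $\alpha\in\dom f$ and let $\Delta$ be a direction at $\alpha$.
Difference quotients at $\alpha$ increase along each segment into $\Delta$, and these segments all start in the same way.
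The \emph{directional derivative} therefore exists in $[-\infty,+\infty]$ and is an infimum:
\begin{equation}\label{eq:inf}
f'_\Delta(\alpha):=\lim_{\beta\to\alpha,\ \beta\in\Delta}\frac{f(\beta)-f(\alpha)}{d(\alpha,\beta)}
=\inf_{\beta\in\Delta}\frac{f(\beta)-f(\alpha)}{d(\alpha,\beta)}.
\end{equation}

\begin{lemma}[Sign test]\label{lem:sign}
The point $\alpha$ minimizes $f$ if and only if all directional derivatives at $\alpha$ are nonnegative.
If $f'_\Delta(\alpha)>0$, no minimizer lies in $\Delta$.
If $f'_\Delta(\alpha)<0$, every minimizer lies in $\Delta$.
\end{lemma}

A direction $\Delta$ determines its base point $\alpha$, which is its only boundary point.
We define the \emph{score} of $\Delta$ by
\begin{equation}\label{eq:score}
h_\Delta(x):=(f_x)'_\Delta(\alpha)=
\begin{cases}
-\ell'_-(d(\alpha,x))&\text{if }x\in\Delta,\\
\phantom{-}\ell'_+(d(\alpha,x))&\text{if }x\notin\Delta.
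\end{cases}
\end{equation}
The formula holds because a small step into $\Delta$ shortens the distance to $x\in\Delta$, and lengthens the distance to $x\notin\Delta$, by the size of the step.
Note that $h_\Delta(x)\ne0$ whenever $x\ne\alpha$.

\begin{lemma}\label{lem:score}
Let $\alpha\in\dom\phi$ and let $\Delta$ be a direction at $\alpha$ that meets $\dom\phi$, as is the case if $\phi'_\Delta(\alpha)<+\infty$.
Then $\phi'_\Delta(\alpha)=\mu h_\Delta\in[-\infty,+\infty)$.
\end{lemma}

\section{The three stickiness regimes}
\label{sec:regimes}

\begin{definition}
Let $\alpha\in\dom\phi$. A direction $\Delta$ at $\alpha$ is \emph{flat} if $\phi'_\Delta(\alpha)=0$.
Following \cite{Hotz,RB}, we call $\alpha$ \emph{sticky} if all its directional derivatives are positive, \emph{nonsticky} if one of them is negative, and \emph{partly sticky} otherwise.
A partly sticky point is \emph{one-sided} if it has exactly one flat direction, and \emph{two-sided} if it has exactly two.
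\end{definition}

\begin{theorem}[Classification]\label{thm:regimes}
Let $\alpha\in\dom\phi$.
\begin{enumerate}
\item If $\alpha$ is sticky, then $M(\mu)=\{\alpha\}$.
If $\alpha$ is partly sticky, then $\alpha\in M(\mu)$ and every other mean lies in a flat direction at $\alpha$.
If $\phi'_\Delta(\alpha)<0$, then $M(\mu)\subset\Delta$.
\item If $\Delta$ and $\Delta'$ are distinct flat directions at $\alpha$, then $h_{\Delta'}(X)=-h_\Delta(X)$ almost surely, and $\mu(\Delta\cup\{\alpha\}\cup\Delta')=1$.
\item If $\mu\ne\delta_\alpha$, at most two directions at $\alpha$ are flat.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 3.2]{RB}.
It also yields \cite[Theorem 2.11]{RB}, which is proved there by a separate computation.

\begin{corollary}\label{cor:segment}
The set $M(\mu)$ is a segment.
\end{corollary}

\section{Limit theorems for empirical Fr\'echet $\ell$-means}
\label{sec:limits}

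\subsection{Estimation setting}

Let $X_1,X_2,\dots$ be independent copies of $X$ and let $\hmu=\frac1n\sum_{k=1}^n\delta_{X_k}$.
We write $\hphi$ for the objective associated with $\hmu$, which is finite everywhere, and $\hM_n$ for its set of minimizers, which is nonempty by Proposition~\ref{prop:exist}.
Let $\ha$ be any measurable selection from $\hM_n$.

The derivative of $\hphi$ along a direction $\Delta$ is the sample average $\hmu h_\Delta$.
Hence, by the sign test,
\begin{equation}\label{eq:sandwich}
\{\hmu h_\Delta<0\}\subset\{\hM_n\subset\Delta\}\subset\{\ha\in\Delta\}
\subset\{\hM_n\cap\Delta\ne\emptyset\}\subset\{\hmu h_\Delta\le0\}.
\end{equation}
These inclusions hold for every $n$ and for every direction at every point of $T$.

\begin{remark}
Events involving $\hM_n$ are always controlled below through events involving sample averages.
Our statements thus hold for inner and outer probability alike, and no theory of random sets is needed.
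\end{remark}

\subsection{Laws of large numbers}

\begin{theorem}[Set-valued law of large numbers]\label{thm:lln}
Almost surely,
\[
\sup_{\alpha\in\hM_n}d(\alpha,M(\mu))\xrightarrow[n\to\infty]{}0
\qquad\text{and}\qquad
\bigcap_{n\ge1}\overline{\bigcup_{p\ge n}\hM_p}\subset M(\mu).
\]
\end{theorem}

\begin{remark}
This is \cite[Theorem 4.3]{RB}.
Our proof compares values of $\hphi$ on the boundary of a neighborhood of $M(\mu)$, a device of Hjort and Pollard \cite{HP}.
In a tree that boundary is finite, so pointwise convergence is enough.
A finite sphere is used in the same way in \cite{RB}, but only to show that $\hM_n$ stays bounded.
\end{remark}

\begin{theorem}[Sticky law of large numbers]\label{thm:sticky}
\leavevmode
\begin{enumerate}
\item Let $\alpha\in\inte(\dom\phi)$.
Almost surely, for all large $n$, the set $\hM_n$ avoids every direction with $\phi'_\Delta(\alpha)>0$ and is contained in any direction with $\phi'_\Delta(\alpha)<0$.
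In particular, eventually $\hM_n=\{\alpha\}$ if $\alpha$ is sticky, and $\hM_n\subset\{\alpha\}\cup\Delta$ if $\alpha$ is one-sided with flat direction $\Delta$.
\item Let $\alpha\in\dom\phi$ be two-sided, with flat directions $\Delta$ and $\Delta'$.
Almost surely, $\hM_n\subset\Delta\cup\{\alpha\}\cup\Delta'$ for all $n\ge1$.
\end{enumerate}
\end{theorem}

Since $F\subset\dom\phi$, this covers \cite[Theorem 4.4]{RB}, where $\alpha\in\inte(F)$ is assumed.

\subsection{A uniform normal approximation}

From now on, $\as$ is a partly sticky point and $\mu\ne\delta_{\as}$.
We denote by $\rho_\star$ the distance from $\as$ to the nearest other vertex.
For $\rho\in[0,\rho_\star)$, consider the moment condition
\begin{equation}\label{eq:moment}
\E\big[\ell'_+(d(\as,X)+\rho)^2\big]<\infty.\tag{$\mathrm A_\rho$}
\end{equation}
Fix a flat direction $\Delta$ at $\as$, and let $\gamma:[0,\rho_\star]\to T$ be the unit-speed geodesic from $\as$ into $\Delta$.
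For $0\le t\le\rho$, we set
\[
\Delta(t)=\{x\in\Delta:d(\as,x)>t\},\qquad g(t)=\mu h_{\Delta(t)},\qquad\sigma^2=\E[h_\Delta(X)^2].
\]
Here $\Delta(0)=\Delta$.
For $t>0$, the point $\gamma(t)$ is interior to an edge, and $\Delta(t)$ is the direction at $\gamma(t)$ that points away from $\as$.
The event $\{\ha\in\Delta(t)\}$, which describes the tail of the estimation error, is therefore one of those in \eqref{eq:sandwich}.

If \eqref{eq:moment} holds with $\rho>0$, the ball of radius $\rho$ about $\as$ lies in $F$.
In that case $\as\in\inte(\dom\phi)$, and Lemma~\ref{lem:score} gives $g=(\phi\circ\gamma)'_+$ on $[0,\rho)$.

\begin{theorem}[Uniform normal approximation]\label{thm:uniform}
Assume \eqref{eq:moment} for some $\rho\in[0,\rho_\star)$. Then $0<\sigma<\infty$, $g(0)=0$, and
\[
\sup_{0\le t\le\rho}\Big|\,\PP\big(\ha\in\Delta(t)\big)-\PP\big(\sigma Z>\sqrt n\,g(t)\big)\Big|\xrightarrow[n\to\infty]{}0.
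\]
The same is true with $\{\hM_n\subset\Delta(t)\}$ or $\{\hM_n\cap\Delta(t)\ne\emptyset\}$ in place of $\{\ha\in\Delta(t)\}$.
\end{theorem}

\begin{remark}
The theorem assumes neither that $\as$ is the only mean nor that $g$ has a particular form.
Its closest antecedent is \cite[Theorem 2]{Ferger}, a pointwise statement on $\R$.
The decomposition \eqref{eq:split} in our proof is the one used there and in \cite[Lemma A.7]{RB}.
The inclusions \eqref{eq:sandwich} appear in \cite{RB} at the fixed point $\as$; the simplification comes from applying them at $\gamma(t)$.
A related normal limit for the gradient of the objective, for consistent sample Fr\'echet means in locally Euclidean spaces, is proved in \cite{Naka}.
\end{remark}

\subsection{Central limit theorems in the partly sticky regimes}

By Theorem~\ref{thm:regimes}, $\as$ has either one flat direction $\Delta_+$ or two flat directions $\Delta_+$ and $\Delta_-$.
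In the second case, both have the same $\sigma$.
Let $\gamma_\pm$ and $g_\pm$ be the corresponding geodesics and functions.
We record the estimation error with a sign:
\[
\hm=\begin{cases}\phantom{-}d(\as,\ha)&\text{if }\ha\in\Delta_+,\\-d(\as,\ha)&\text{otherwise.}\end{cases}
\]

\begin{theorem}[Collapse and fluctuations]\label{thm:clt}
\leavevmode
\begin{enumerate}
\item Assume $(\mathrm A_0)$. For each flat direction $\Delta$, both $\PP(\hM_n\subset\Delta)$ and $\PP(\ha\in\Delta)$ tend to $1/2$.
If $\as$ is two-sided, then $\PP(\ha=\as)\to0$.
If $\as$ is one-sided and lies in $\inte(\dom\phi)$, then both $\PP(\hM_n=\{\as\})$ and $\PP(\ha=\as)$ tend to $1/2$.

\item Let $\as$ be two-sided.
Assume \eqref{eq:moment} for some $\rho\in(0,\rho_\star)$, and that $g_\pm(t)/t^{a_\pm}\to K_\pm$ as $t\downarrow0$, with positive constants $a_\pm,K_\pm$.
Then, for all $u>0$,
\begin{align}
\PP\big(n^{1/(2a_+)}\hm\le u\big)&\longrightarrow\PP\big(\sigma Z\le K_+u^{a_+}\big),\label{eq:plus}\\
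\PP\big(n^{1/(2a_-)}\hm\le-u\big)&\longrightarrow\PP\big(\sigma Z\le-K_-u^{a_-}\big).\label{eq:minus}
\end{align}
If $a_+=a_-=a$, then $n^{1/(2a)}\hm$ converges in distribution to
\[
W=\big(\sigma Z/K_+\big)_+^{1/a}-\big(-\sigma Z/K_-\big)_+^{1/a},
\]
and $n^{1/(2a)}d(\ha,\as)$ converges in distribution to $|W|$.

\item Let $\as$ be one-sided.
Assume \eqref{eq:moment} for some $\rho\in(0,\rho_\star)$, and that $g_+(t)/t^{a_+}\to K_+$ as $t\downarrow0$, with positive constants $a_+,K_+$.
Then \eqref{eq:plus} holds for all $u>0$, and $\PP(\hm<0)\to0$.
Both $n^{1/(2a_+)}\hm$ and $n^{1/(2a_+)}d(\ha,\as)$ converge in distribution to $(\sigma Z/K_+)_+^{1/a_+}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Item 1 contains Propositions 4.11 and 4.15 of \cite{RB}, and items 2 and 3 are its Theorems 4.12 and 4.16.
Let us check that the hypotheses agree.
Condition \eqref{eq:moment} with $\rho>0$ is Assumption 4 there, and $\sigma$ is the same constant.
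The local condition is stated there in terms of $\Psi(z)=\E[\ell(|z-S(X)|)-\ell(|S(X)|)]$, where $S$ is the signed distance used to define $\hm$.
It requires $\Psi'_+(t)/t^{a_+}\to K_+$ and, in the two-sided case, $\Psi'_+(-t)/t^{a_-}\to-K_-$ as $t\downarrow0$.

Now $|\pm t-S(X)|=d(\gamma_\pm(t),X)$ almost surely, where the minus sign uses Theorem~\ref{thm:regimes}(2).
So $\Psi(\pm t)=\phi(\gamma_\pm(t))-\phi(\as)$.
Hence $\Psi'_+(t)=g_+(t)$, and $-\Psi'_+(-t)$ is the left limit $g_-(t-)$.
Since $g_-(\lambda t)\le g_-(t-)\le g_-(t)$ for every $\lambda\in(0,1)$, the two formulations are equivalent.
\end{remark}

\appendix
\section{Proofs}
\label{app}

\subsection{Proofs for Section~\ref{sec:means}}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
We apply Fatou's lemma twice, with the integrable lower bound that \eqref{eq:tangent} provides at $\alpha=o$.
First, $\phi$ is lower semicontinuous, because each $f_x$ is continuous.
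Second, let $r_j=d(o,\beta_j)\to\infty$.
From $\ell(r)\ge\ell(1)+\ell'_+(1)(r-1)$ we get $\liminf_j(f_x(\beta_j)-f_x(o))/r_j\ge\ell'_+(1)$ for every $x$, so
\[
\liminf_j\phi(\beta_j)/r_j\ge\ell'_+(1)>0.
\]
Thus $\{\phi\le0\}$ is closed and bounded, hence compact, and it contains $o$.
The lower semicontinuous convex function $\phi$ therefore attains its minimum, on a compact convex set.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sign}]
The first two claims are read off the infimum in \eqref{eq:inf}.
If $f'_\Delta(\alpha)<0$, pick $\beta\in\Delta$ with $f(\beta)<f(\alpha)$.
For any $y\notin\Delta$ we have $\alpha\in[\beta,y]$, so $f(\alpha)\le\max(f(\beta),f(y))$.
Hence $f(y)\ge f(\alpha)>f(\beta)$, and $y$ is not a minimizer.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:score}]
Let $\gamma$ be the unit-speed geodesic from $\alpha$ to a point of $\Delta\cap\dom\phi$.
Since $\phi$ is finite along $\gamma$, the quotients $(f_X(\gamma(t))-f_X(\alpha))/t$ are integrable, with mean $(\phi(\gamma(t))-\phi(\alpha))/t$.
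They decrease to $h_\Delta(X)$ as $t\downarrow0$, and monotone convergence concludes.
\end{proof}

\subsection{Proofs for Section~\ref{sec:regimes}}

\begin{proof}[Proof of Theorem~\ref{thm:regimes}]
1. This is the sign test for $\phi$, since $M(\mu)$ is nonempty.

2. Write $r=d(\alpha,x)$. By \eqref{eq:score},
\[
h_\Delta(x)+h_{\Delta'}(x)=
\begin{cases}
\ell'_+(r)-\ell'_-(r)&\text{if }x\in\Delta\cup\Delta',\\
2\ell'_+(r)&\text{otherwise.}
\end{cases}
\]
This sum is nonnegative, and it is positive outside $\Delta\cup\{\alpha\}\cup\Delta'$.
Its mean under $\mu$ is zero by Lemma~\ref{lem:score}.
So it vanishes $\mu$-almost everywhere, which gives both claims.

3. If $h_1,h_2,h_3$ are the scores of three flat directions, item 2 gives $h_1=-h_2=h_3=-h_1$, and so $h_1=0$, $\mu$-almost everywhere.
A score can vanish only at $\alpha$, so $\mu=\delta_\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:segment}]
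Take $\alpha,\alpha'\in M(\mu)$ at maximal distance, and suppose that some $\beta\in M(\mu)$ lies outside $[\alpha,\alpha']$.
The point $c$ of $[\alpha,\alpha']$ nearest to $\beta$ is a mean, and by maximality it is not an endpoint.
So three directions at $c$ contain means, and they are flat by the sign test.
Theorem~\ref{thm:regimes}(3) gives $\mu=\delta_c$.
But then $M(\mu)=\{c\}$, a contradiction.
\end{proof}

\subsection{Proofs for Section~\ref{sec:limits}}

We use the strong law of large numbers for variables whose mean exists in $[-\infty,+\infty]$.

\begin{proof}[Proof of Theorem~\ref{thm:lln}]
Write $M=M(\mu)$, fix $\alpha\in M$ and $\varepsilon>0$, and let $B=\{\beta:d(\beta,M)=\varepsilon\}$.
On an edge $e$, the function $d(\cdot,M)$ is the distance to the interval $M\cap e$ if that interval is nonempty.
Otherwise it is a constant plus the distance to one endpoint of $e$.
So $B$ has at most two points on each edge and, being bounded, it is finite.

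Since $\phi>\phi(\alpha)$ on $B$, the strong law shows that almost surely, for all large $n$, we have $\hphi>\hphi(\alpha)$ on $B$.
If $d(y,M)\ge\varepsilon$, the segment $[\alpha,y]$ contains some $\beta\in B$, and convexity then gives $\hphi(y)\ge\hphi(\beta)>\hphi(\alpha)$.
Hence $\hM_n\subset\{d(\cdot,M)<\varepsilon\}$ for all large $n$.
Taking $\varepsilon=1,\frac12,\frac13,\dots$ proves the first claim.
The second follows because $M$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sticky}]
1. Each of the finitely many directions at $\alpha$ meets $\dom\phi$.
By Lemma~\ref{lem:score} and the strong law, $\hmu h_\Delta\to\phi'_\Delta(\alpha)$ almost surely for all of them.
Now apply \eqref{eq:sandwich}.

2. By Theorem~\ref{thm:regimes}(2), almost surely no $X_k$ lies in a third direction.
A point in a third direction is then strictly farther than $\alpha$ from every $X_k$, so it does not minimize $\hphi$.
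\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Write $h_t=h_{\Delta(t)}$ and $H=\ell'_+(d(\as,X)+\rho)$, so that $\E[H^2]<\infty$.
For $t\in[0,\rho]$, the number $h_t(x)$ is the right derivative at $t$ of the convex function $f_x\circ\gamma$, so it increases with $t$.
By \eqref{eq:score}, $|h_t(X)|\le H$.
Lemma~\ref{lem:score} gives $g(0)=0$, and therefore $g\ge0$.
Moreover $0<\sigma<\infty$, because $h_0(X)\ne0$ on the event $\{X\ne\as\}$, which has positive probability.

It suffices to show that the difference in the statement tends to $0$ along an arbitrary sequence $(t_n)$ in $[0,\rho]$.
Arguing along subsequences, we may assume that $\sqrt n\,g(t_n)\to c\in[0,+\infty]$.
Put $U_n=h_{t_n}(X)-h_0(X)$, so that $0\le U_n\le2H$ and $\E[U_n]=g(t_n)$.
We have
\begin{equation}\label{eq:split}
\sqrt n\,\hmu h_{t_n}=\sqrt n\,\hmu h_0+\sqrt n\,g(t_n)+R_n,
\qquad R_n=\sqrt n\,(\hmu-\mu)(h_{t_n}-h_0).
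\end{equation}
The first term converges in distribution to $\sigma Z$ by the central limit theorem, and the last satisfies $\E[R_n^2]\le\E[U_n^2]\le4\E[H^2]$.

If $c=+\infty$, it follows that $\sqrt n\,\hmu h_{t_n}\to+\infty$ in probability.
If $c<+\infty$, then $\E[U_n]\to0$, so the nonnegative variables $U_n$ tend to $0$ in probability.
Dominated convergence gives $\E[U_n^2]\to0$, and $\sqrt n\,\hmu h_{t_n}$ converges in distribution to $\sigma Z+c$.

In both cases, the probabilities of $\{\hmu h_{t_n}<0\}$ and $\{\hmu h_{t_n}\le0\}$ tend to $\PP(\sigma Z>c)$, which is also the limit of $\PP(\sigma Z>\sqrt n\,g(t_n))$.
We conclude by \eqref{eq:sandwich}, applied to the direction $\Delta(t_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
1. By Theorem~\ref{thm:uniform} with $\rho=0$, the three middle events in \eqref{eq:sandwich} have limiting probability $1/2$ for each flat direction.
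In the two-sided case, this leaves no mass for $\{\ha=\as\}$.
In the one-sided case, $\hM_n\subset\{\as\}\cup\Delta_+$ with probability tending to $1$, by Theorem~\ref{thm:sticky}(1).
On that event, $\hM_n=\{\as\}$ if and only if $\hM_n\cap\Delta_+=\emptyset$, and $\ha=\as$ if and only if $\ha\notin\Delta_+$.

2 and 3. Let $\Delta$ be a flat direction with $g(t)/t^a\to K$, and let $u>0$.
For $t_n=un^{-1/(2a)}$ we have $\sqrt n\,g(t_n)\to Ku^a$, so Theorem~\ref{thm:uniform} gives
\begin{equation}\label{eq:tail}
\PP\big(\ha\in\Delta,\ n^{1/(2a)}d(\as,\ha)>u\big)\longrightarrow\PP\big(\sigma Z>Ku^a\big).
\end{equation}
For $\Delta=\Delta_+$, this is \eqref{eq:plus}.
The limit is continuous in $u$, so \eqref{eq:tail} also holds with $\ge u$ in place of $>u$ on the left.
For $\Delta=\Delta_-$, this is \eqref{eq:minus}, because in the two-sided case $\{\hm<0\}=\{\ha\in\Delta_-\}$ almost surely by Theorem~\ref{thm:sticky}(2).
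In the one-sided case, $\PP(\hm<0)\to0$ by Theorem~\ref{thm:sticky}(1).

In the one-sided case, and in the two-sided case when $a_+=a_-$, the distribution function of the rescaled $\hm$ thus converges to that of the announced limit at every nonzero point.
This implies convergence in distribution.
The claims about distances follow from $d(\ha,\as)=|\hm|$.
\end{proof}

\end{document}
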